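\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\begin{flushleft}{\bf\underline{#1}}\end{flushleft}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Pathwise uniqueness for the Landau-Coulomb process]{Pathwise uniqueness for the Landau-Coulomb process and its failure below $L^{3/2}$}
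\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic differential equation for a tagged particle in the homogeneous Landau equation with Coulomb potential. For initial data in $L^p$ with $p>3/2$, it is known to be pathwise unique from every initial velocity. We prove that the exponent $3/2$ cannot be lowered. For a datum with the singularity $|v|^{-2}(\log|v|^{-2})^\beta$, which lies in $L^p$ for all $p<3/2$, pathwise uniqueness from the origin holds if $0\le\beta<13/27$ and fails if $\beta>13/27$. In the second case, no solution is a function of the noise. We also prove that such velocities are exceptional: a typical particle has a unique strong trajectory whenever the distribution has finite entropy and is bounded and smooth at positive times. These results concern trajectories. Uniqueness of the distribution function for general finite entropy data is not settled here.
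\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocity distribution $f(t,v)\ge0$ of a spatially homogeneous plasma evolves according to the Landau-Coulomb equation
\begin{equation}\label{eq:landau}
\partial_tf=\nabla\cdot\big(A[f]\nabla f-f\nabla a[f]\big)=A[f]:\nabla^2f+f^2,\qquad v\in\R^3,
\end{equation}
with coefficients
\[
A[f]=\frac{1}{8\pi|v|}\Big(\Id-\frac{v\otimes v}{|v|^2}\Big)*f,\qquad a[f]=N*f,\qquad N(v)=\frac1{4\pi|v|}.
\]
They satisfy $\tr A=a$, $\nabla\cdot A=\nabla a$ and $-\Delta a=f$. Hence \eqref{eq:landau} is the forward Kolmogorov equation of the generator
\[
\cL=A[f]:\nabla^2+2\nabla a[f]\cdot\nabla .
\]
The corresponding diffusion describes the velocity of one particle. Let $W$ be an $\R^3$-valued standard white noise on $\R^3\times(0,T]$ and set $k(z)=(4\pi)^{-1/2}|z|^{-3/2}z$. The \emph{Landau process} solves
\begin{equation}\label{eq:sde}
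V_t=V_0+2\int_0^t\nabla a[f](s,V_s)\dd s+\int_0^t\!\!\int_{\R^3}\sqrt{f(s,v_*)}\;k(V_s-v_*)\times W(\dd v_*,\dd s).
\end{equation}
Each collision partner $v_*$ rotates the relative velocity by a small random angle. This description goes back to Funaki \cite{Funaki} and Gu\'erin \cite{Guerin}, following Tanaka \cite{Tanaka}. Up to normalization, \eqref{eq:sde} is the equation used by Fournier \cite{Fournier}.

The existence theory for \eqref{eq:landau} is now essentially complete. Villani \cite{Villani} constructed $H$-solutions for data of finite mass, energy and entropy. Guillen and Silvestre \cite{GuillenSilvestre} ruled out blow-up. With finitely many additional moments, every datum of finite entropy launches a solution that is bounded and smooth at positive times \cite{DGGL,Ji}; see also \cite{GGL,Xu}.

Much less is known about uniqueness, and the difficulty sits at $t=0$. By coupling two copies of \eqref{eq:sde}, Fournier \cite{Fournier} proved that both \eqref{eq:landau} and \eqref{eq:sde} have at most one solution when $f\in L^1(0,T;L^\infty)$. Golding and Loher \cite{GoldingLoher} showed that this class is reached from data in $L^p$ with $p>3/2$ and enough moments, and observed that $3/2$ appeared to be the limit of the available techniques; see also \cite{ChernGualdani}. Uniqueness for \eqref{eq:landau} was later obtained at the critical scaling by analytic methods \cite{GualdaniSun,HeJiLuo}. For the isotropic model, flexibility of very weak solutions is studied in \cite{GGN}. For moderately soft potentials, the Landau process is well-posed under an entropy bound and a moment bound \cite{FournierHauray}. For the Coulomb potential, we know of no result on pathwise uniqueness outside Fournier's class.

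This leaves the question of whether $3/2$ is a limit of the methods or of the dynamics. We answer it for trajectories.

\subsection{Main Results}
We call $f$ a \emph{regular solution} on $[0,T]$ with datum $f_{in}\neq0$ if the following hold:
\begin{itemize}
\item for each $s>0$, $f$ is a bounded, smooth solution of \eqref{eq:landau} on $[s,T]\times\R^3$;
\item the mass of $f$ is constant, and $\int f(|v|^2+\log^+f)\dd v$ is bounded on $[0,T]$;
\item $f(t)\to f_{in}$ weakly as $t\to0^+$.
\end{itemize}
A \emph{solution} of \eqref{eq:sde} is a continuous adapted process on a filtered probability space, satisfying the usual conditions and carrying the white noise $W$, for which the integrals converge and \eqref{eq:sde} holds. It is \emph{strong} if it is adapted to the completed filtration of $(V_0,W)$.

\begin{theorem}\label{thm:main}
Fix $\beta\ge0$ and $\kappa>0$. Let $f_{in}\ge0$ be radial, compactly supported and smooth away from the origin, with
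\begin{equation}\label{eq:datum}
f_{in}(v)=\kappa|v|^{-2}\big(\log|v|^{-2}\big)^\beta\qquad\text{near }v=0 .
\end{equation}
There are $T>0$ and a regular solution $f$ on $[0,T]$ with datum $f_{in}$ for which \eqref{eq:sde} has solutions with $V_0=0$. Moreover:
\begin{enumerate}
\item[(i)] If $\beta<13/27$, the solution with $V_0=0$ is pathwise unique and strong.
\item[(ii)] If $\beta>13/27$, there are two solutions, driven by the same noise, such that almost surely
\[
V_0=V_0'=0\qquad\text{and}\qquad V_t\ne V_t'\quad\text{for all }0<t\le T.
\]
For every solution with $V_0=0$ and every $t>0$, the conditional law of $V_t$ given $W$ almost surely has no atoms. In particular, there is no strong solution.
\end{enumerate}
\end{theorem}

The threshold does not depend on $\kappa$. All of these data belong to $L^p$ for every $p<3/2$, and $\beta=0$ gives a datum in weak $L^{3/2}$. The proof shows that $f\notin L^1(0,T;L^\infty)$ for every $\beta\geq0$, so part (i) lies outside Fournier's class. Combining part (ii) with \cite{Fournier,GoldingLoher} identifies the critical Lebesgue exponent.

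\begin{corollary}\label{cor:threshold}
If $p>3/2$ and $f_{in}\in L^p$ has enough moments, then \eqref{eq:sde}, with $f$ the solution of \cite{GoldingLoher}, is pathwise unique from every initial velocity. There is a compactly supported $f_{in}\in\bigcap_{1\le p<3/2}L^p$, with a regular solution $f$, for which pathwise uniqueness fails at some initial velocity.
\end{corollary}

Our second result shows that a typical particle never behaves as in (ii), however singular the datum is.

\begin{theorem}\label{thm:typical}
Let $f$ be any regular solution of mass one. Then \eqref{eq:sde} has a strong solution such that $V_t$ has law $f(t)$ for every $t\in[0,T]$. Any two solutions with these marginals, the same $V_0$ and the same $W$ coincide.
\end{theorem}

Thus each regular solution of \eqref{eq:landau} is carried by exactly one Landau process. Among regular solutions, pathwise uniqueness for the nonlinear equation, in which $f(t)$ is required to be the law of $V_t$, is equivalent to uniqueness for \eqref{eq:landau}.

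These results fall short of the main open problem, the uniqueness of $H$-solutions. Theorem \ref{thm:main} exhibits several trajectories inside one solution of \eqref{eq:landau}, not several solutions of \eqref{eq:landau}. It concerns the collisional noise in \eqref{eq:sde}; another square root of $A[f]$ gives the same one-particle generator but a different motion of pairs. We also leave open the endpoint $\beta=13/27$ and the case $p=3/2$ of Corollary \ref{cor:threshold}.

Here is the heuristic origin of the number $13/27$. Near the singularity, $f$ is close to a heat flow run for a time $\tau(t)$, with a self-generated diffusivity of size $\lambda^{\beta+1}$, where $\lambda=\log(1/\tau)$. Consider two particles at distance $\sqrt\tau\,e^{-\ell}$. Every dyadic scale of relative velocity between their distance and $\sqrt\tau$ stretches the pair at the same rate, because the kernel is of Coulomb type. This gives
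\[
\dd\ell\approx\tfrac12\dd\log\tau-\tfrac9{20}\,\ell\,f(t,V_t)\dd t .
\]
On the other hand, $-\Delta a=f$ implies $f(t,V_t)\dd t\approx-\frac32\dd\log a(t,V_t)$ on average. So the first term contributes to $\ell$ with the weight $\lambda^{-\frac{27}{40}(\beta+1)}$. The particles separate when this weight is integrable at $\lambda=\infty$, that is, when $\beta>13/27$.

Several ideas are taken from elsewhere. Solutions that are not functions of the noise, and their detection through conditionally independent copies, are familiar from the work of Le Jan and Raimond on rough isotropic flows \cite{LeJanRaimond}. The constant $9/20$ is a Lyapunov exponent computation of the kind in \cite{LeJan}. Recent counterexamples to pathwise uniqueness with additive noise are in \cite{HessChildsRowan}. The strength of the self-generated diffusion was emphasized by Gualdani and Guillen \cite{GualdaniGuillen}. The use of maximal functions in Theorem \ref{thm:typical} follows Crippa and De Lellis \cite{CrippaDeLellis} and Champagnat and Jabin \cite{ChampagnatJabin}. Applied directly, that method would require $f\in L^2_{t,v}$, which the entropy estimates do not provide. We avoid this by killing the particle at rate $f$.

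\subsection{Outline of the Paper}
Section \ref{sec:prelim} collects known facts and elementary bounds. In Section \ref{sec:solution}, we construct the solution of Theorem \ref{thm:main} with precise pointwise asymptotics. Section \ref{sec:particles} describes the motion of one and two particles near the singularity. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:typical} in Section \ref{sec:typical}.

\section{Preliminaries}\label{sec:prelim}

We approximate singular data using the following result.

\begin{theorem}[From {\cite[Theorem 1.2]{GuillenSilvestre}}]\label{thm:GS}
Let $f_{in}\geq 0$ be $C^1$, bounded above by a Maxwellian, and of finite Fisher information. Then \eqref{eq:landau} has a unique global classical solution with datum $f_{in}$. It is Schwartz class at positive times.
\end{theorem}

On bounded time intervals, this solution is bounded and solves a linear equation with bounded coefficients. By the maximum principle, it decays there faster than any power of $|v|$, uniformly in time.

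At positive times, \eqref{eq:sde} is well understood.

\begin{proposition}[From {\cite[Proposition 10 and its proof]{Fournier}}]\label{prop:fournier}
Let $f$ be a regular solution and $s>0$. For every initial value at time $s$, equation \eqref{eq:sde} has a pathwise unique solution on $[s,T]$. It is a measurable function of $V_s$ and of the restriction of $W$ to $[s,T]$. If $f$ has mass one and $V_s$ has law $f(s)$, then $V_t$ has law $f(t)$. The same holds for $s=0$ if $f\in L^1(0,T;L^\infty)$.
\end{proposition}

We also use the Yamada-Watanabe coupling.

\begin{lemma}[See {\cite{Kurtz}}]\label{lem:YW}
Let $V$ solve \eqref{eq:sde}, and let $V'$ be a conditionally independent copy of $V$ given $(V_0,W)$. Then $V$ and $V'$ solve \eqref{eq:sde} with respect to a common filtration, and $V$ is strong if and only if $V=V'$ almost surely.
\end{lemma}

Now let two particles driven by the same noise be at $v$ and $v'$. Throughout, we write $\xi=v-v'$, $r=|\xi|$ and $\hat\xi=\xi/r$. The difference of the particles has drift and covariance
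\begin{equation}\label{eq:bS}
b=2\int f(v-z)\big(\nabla N(z)-\nabla N(z-\xi)\big)\dd z,\qquad S=\int f(v-z)\big(|d|^2\Id-d\otimes d\big)\dd z,
\end{equation}
where $d=k(z)-k(z-\xi)$. Let $\cM$ denote the Hardy-Littlewood maximal operator in $v$.

\begin{lemma}\label{lem:kernel}
The kernel $J(z,\xi)=r^{-1}|\nabla N(z)-\nabla N(z-\xi)|+r^{-2}|d|^2$ satisfies
\begin{equation}\label{eq:J}
J\le C|z|^{-3}\quad\text{for }|z|\ge2r,\qquad J\le Cr^{-1}\big(|z|^{-2}+|z-\xi|^{-2}\big)\quad\text{for }|z|<2r.
\end{equation}
For $r\le1/e$, we have
\begin{equation}\label{eq:maximal}
r^{-1}|b|+r^{-2}\tr S\le C\log(1/r)\big(\|f\|_{L^1}+\cM f(v)+\cM f(v')\big).
\end{equation}
If $f$ is a regular solution, two solutions of \eqref{eq:sde} with the same noise that differ at a time $s>0$ almost surely do not meet during $[s,T]$.
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:J} is the mean value theorem, and the second is the triangle inequality. The left side of \eqref{eq:maximal} is at most $2\int f(v-z)J\dd z$. The ball $|z|<2r$ contributes $C(\cM f(v)+\cM f(v'))$. Each of the $O(\log(1/r))$ dyadic annuli between $2r$ and $1$ contributes $C\cM f(v)$, and the rest contributes $C\|f\|_{L^1}$.

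On $[s,T]$, the function $f$ and the coefficients are bounded. By \eqref{eq:maximal}, the drift of $G=1+\log(1+r^{-2})$ is at most $CG$. Gr\"onwall's inequality, applied up to the first time that $r\le\eps$, shows that the probability of reaching this level tends to zero with $\eps$.
\end{proof}

\section{Construction of the singular solution}\label{sec:solution}

From here until the end of Section \ref{sec:proof}, $f_{in}$ is as in Theorem \ref{thm:main}, and constants may depend on it. We write $X\asymp Y$ if $cY\le X\le CY$. For $0<\tau\le\tau_0$, with $\tau_0$ small, define
\[
\lambda=\log(1/\tau),\qquad\rho=(|v|^2+\tau)^{1/2},
\]
\[
F=e^{\tau\Delta}f_{in},\qquad U=a[F],\qquad B=\lambda^{\beta-\frac12}\tau^{\frac14}\,e^{\tau\Delta}|v|^{-\frac52}.
\]
The function $F$ will approximate $f$, and $B$ will bound the error.

\begin{lemma}\label{lem:heat}
For $\tau\le\tau_0$, the following hold:
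\begin{align}
&|\nabla^jF|\le C\lambda^\beta\rho^{-2-j}\quad(j=0,1,2),&&F\ge c\lambda^\beta\rho^{-2}\quad\text{for }|v|\le\tau^{1/4},\label{eq:F}\\
&B\asymp\lambda^{\beta-\frac12}\tau^{\frac14}\rho^{-\frac52}\le\lambda^{\beta-\frac12}\rho^{-2},&&|\nabla^2B|\le C\rho^{-2}B,\label{eq:B}\\
&U(\tau,0)\asymp\lambda^{\beta+1},&&|\nabla^jU|\le C\lambda^\beta\rho^{-j}\quad(j=1,2).\label{eq:U}
\end{align}
\end{lemma}

\begin{proof}
For $|v|\le\sqrt\tau$, put the derivatives on the heat kernel and use
\[
f_{in}(\sqrt\tau y)\le C\lambda^\beta\tau^{-1}|y|^{-2}\big(1+\big|\log|y|\big|\big)^\beta .
\]
For $|v|\ge\sqrt\tau$, split $f_{in}$ with a smooth cutoff between the radii $|v|/4$ and $|v|/2$. The $j$-th derivatives of the outer piece are at most $C\lambda^\beta|v|^{-2-j}$. The inner piece has mass at most $C\lambda^\beta|v|$, and on its support the $j$-th derivatives of the heat kernel centered at $v$ are at most $C|v|^{-3-j}$. This proves the upper bounds in \eqref{eq:F}. The lower bound holds because $f_{in}\ge c\lambda^\beta\rho^{-2}$ on the ball of radius $\sqrt\tau$ about $v$. The same argument, applied to $|v|^{-5/2}$, gives \eqref{eq:B}.

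Finally, write $R=|v|$. Since $F$ is radial,
\[
U(\tau,0)=\int_0^\infty FR\dd R,\qquad\partial_RU=-R^{-2}\int_0^RF s^2\dd s,\qquad\partial_R^2U=-F-\frac2R\partial_RU .
\]
These formulas and \eqref{eq:F} give \eqref{eq:U}. For the upper bound on $U(\tau,0)$, the range $R>1$ is controlled by the mass.
\end{proof}

\begin{proposition}\label{prop:solution}
There are $T>0$ and a radial regular solution $f$ on $[0,T]$, with datum $f_{in}$, such that
\[
D(t):=\tfrac13a[f](t,0)\qquad\text{and}\qquad\tau(t):=\int_0^tD(s)\dd s
\]
satisfy $\tau(T)\le\tau_0$ and, with $\tau=\tau(t)$,
\begin{equation}\label{eq:close}
|f(t,v)-F(\tau,v)|\le B(\tau,v).
\end{equation}
Moreover,
\begin{equation}\label{eq:coeff}
\begin{gathered}
f\le C\lambda^\beta\rho^{-2},\qquad|\nabla a[f]|\le C\lambda^\beta\rho^{-1},\qquad3D=U(\tau,0)+O(\lambda^{\beta-\frac12})\asymp\lambda^{\beta+1},\\
0\le A[f]\le3D\,\Id,\qquad|A[f]-D\,\Id|\le C\lambda^\beta\log(e\rho/\sqrt\tau).
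\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: The bound \eqref{eq:close} implies \eqref{eq:coeff}}
Let $f\ge0$ be any radial function satisfying \eqref{eq:close} for some $\tau\le\tau_0$, and let $D=\frac13a[f](0)$. The bound on $f$ follows from \eqref{eq:F} and \eqref{eq:B}. It gives
\[
|\nabla A[f]|+|\nabla a[f]|\le C|v|^{-2}*f\le C\lambda^\beta\rho^{-1}.
\]
By symmetry, $A[f](0)=D\,\Id$, and integrating along a ray gives the last bound in \eqref{eq:coeff}. The potential of a nonnegative radial function is largest at the origin, so $A[f]\le a[f]\,\Id\le3D\,\Id$. Finally, $|3D-U(\tau,0)|\le a[B](0)\le C\lambda^{\beta-1/2}$.

\step{Step 2: Barrier argument}
For small $\delta>0$, let $f$ be the solution given by Theorem \ref{thm:GS} with datum $F(\delta)$. It is radial by uniqueness. In this step, set $\tau(t)=\delta+\int_0^tD$ and $h=f-F(\tau(t))$. We claim that $|h|<B$ as long as $\tau\le\tau_0$, where $\tau_0$ does not depend on $\delta$.

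Initially $h=0$, and $h$ decays faster than $B$ at infinity. If the claim fails, there is therefore a first time $t>0$ and a point $v$ at which $\pm h=B$. At this point,
\begin{equation}\label{eq:touch}
(\partial_t-A:\nabla^2)(B\mp h)\le0 .
\end{equation}
Step 1 applies at time $t$. Let $y=\rho/\sqrt\tau\ge1$, and note that $DB/\tau\asymp\lambda^{2\beta+1/2}\rho^{-4}y^{3/2}$. Since $\partial_tF=D\Delta F$,
\[
\big|(\partial_t-A:\nabla^2)h\big|=\big|(A-D\,\Id):\nabla^2F+f^2\big|\le C\lambda^{2\beta}\rho^{-4}\log(ey)\le C\lambda^{-1/2}\frac{DB}\tau .
\]
For the barrier, we compute
\[
(\partial_t-A:\nabla^2)B=\Big(\frac14-\frac{\beta-\frac12}\lambda\Big)\frac{DB}\tau-(A-D\,\Id):\nabla^2B\ge\Big(\frac14-\frac C\lambda\Big)\frac{DB}\tau .
\]
For $\tau_0$ small enough, these two bounds contradict \eqref{eq:touch}.

\step{Step 3: Passing to the limit}
Call the functions of Step 2 $f^\delta$ and $\tau^\delta$. By \eqref{eq:coeff}, $\int_\delta^{\tau^\delta(t)}(\log(1/s))^{-\beta-1}\dd s\asymp t$. Hence there is $T>0$ with $\tau^\delta(T)\le\tau_0$ for all small $\delta$. Also, $\tau^\delta(t)$ is bounded below for each $t>0$, and it tends to zero as $(t,\delta)\to0$.

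The $f^\delta$ are thus uniformly bounded on $[s,T]\times\R^3$ for each $s>0$, and their mass, energy and entropy are uniformly bounded. By the De Giorgi-Nash-Moser and Schauder estimates, as in \cite[Section 5]{GoldingLoher}, a subsequence converges locally smoothly on $(0,T]\times\R^3$. The energy bound upgrades this to convergence in $L^1$ at each positive time. So the coefficients and the functions $\tau^\delta$ converge as well, the limit $f$ solves \eqref{eq:landau}, and it satisfies \eqref{eq:close}. As $t\to0^+$, we have $F\to f_{in}$ and $B\to0$ in $L^1_{loc}$. Therefore $f$ is a regular solution with datum $f_{in}$.
\end{proof}

From now on $f$ is this solution, and $\tau,\lambda,F,U$ are evaluated at $\tau(t)$. We will often use
\begin{equation}\label{eq:clock}
\frac D\tau\dd t=-\dd\lambda,\qquad\|f(t)\|_{L^\infty}\asymp\frac{\lambda^\beta}\tau\asymp\frac1\lambda\,\frac D\tau .
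\end{equation}
In particular, $\int_0^T\|f\|_{L^\infty}\dd t=\infty$.

\section{Particles near the singularity}\label{sec:particles}

Define the shrinking balls
\[
\cR_t=\big\{|v|\le\lambda\sqrt\tau\big\}.
\]
Below, $o(1)$ denotes a quantity that tends to zero as $t\to0^+$, uniformly for velocities in $\cR_t$. By Lemma \ref{lem:heat} and Proposition \ref{prop:solution}, on $\cR_t$ we have
\begin{equation}\label{eq:inR}
A=(1+o(1))D\,\Id,\qquad U=(3+o(1))D,\qquad F\asymp\lambda^\beta\rho^{-2}.
\end{equation}

\subsection{One particle}

\begin{lemma}\label{lem:one}
Equation \eqref{eq:sde} has a solution with $V_0=0$. Every such solution satisfies
\begin{equation}\label{eq:exit}
\Prob\big(V_s\notin\cR_s\text{ for some }0<s\le t\big)\le C/\lambda(t).
\end{equation}
Moreover, as $t\to0^+$, $V_t/\sqrt{\tau(t)}$ converges in law to a centered Gaussian with covariance $2\,\Id$.
\end{lemma}

\begin{proof}
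By \eqref{eq:coeff}, $|\nabla a|\le CD/(\lambda\sqrt\tau)$ and $A\le3D\,\Id$ everywhere. So the drift accumulated up to time $t$ is at most $C\sqrt\tau/\lambda$, and the martingale part $M$ satisfies $\langle M\rangle_t\le6\tau\,\Id$. By Doob's inequality, any solution started from the origin at a time $s_0\ge0$ satisfies
\begin{equation}\label{eq:moment}
\E\sup_{s_0\le s\le t}|V_s|^2\le C\tau(t).
\end{equation}
Extend the solutions with $s_0>0$ by zero on $[0,s_0]$. By \eqref{eq:moment}, and because the coefficients are bounded and continuous at positive times, they are tight in $C([0,T];\R^3)$. Any limit as $s_0\to0$ solves the martingale problem for $\cL$ from the origin. It solves \eqref{eq:sde} on an enlarged space, by the martingale representation theorem \cite[Chapter 8]{DaPratoZabczyk}.

To leave $\cR_s$ while $n\le\lambda(s)\le n+1$, the particle must reach the radius $ne^{-(n+1)/2}$ while $\tau\le e^{-n}$. By \eqref{eq:moment}, this has probability at most $C/n^2$. Summing over $n$ gives \eqref{eq:exit}.

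In particular, almost surely $V_s\in\cR_s$ for all small $s$. Then \eqref{eq:inR} shows that $\langle M\rangle_t/\tau\to2\,\Id$ almost surely, and this ratio is bounded. For $\omega\in\R^3$, we have
\[
\E\exp\Big(\frac{i\,\omega\cdot M_t}{\sqrt\tau}+\frac{\langle M\rangle_t\,\omega\cdot\omega}{2\tau}\Big)=1 .
\]
Hence the characteristic function of $M_t/\sqrt\tau$ tends to $e^{-|\omega|^2}$. The drift is $o(\sqrt\tau)$, so the last claim follows.
\end{proof}

\subsection{Two particles}
For distinct $v,v'\in\cR_t$, we measure closeness by
\[
\ell=\log\frac{\lambda^2\sqrt\tau}{|v-v'|}\ge\log\frac\lambda2\ge1 .
\]
By It\^o's formula, the drift of $\log r$ is
\[
\gamma=\frac{b\cdot\xi}{r^2}+\frac{\tr S-2S\hat\xi\cdot\hat\xi}{2r^2},
\]
and its quadratic variation grows at a rate of at most $r^{-2}\tr S$.

\begin{lemma}\label{lem:two}
For distinct $v,v'\in\cR_t$, with $F=F(\tau,v)$,
\[
\gamma=\Big(\frac9{20}+o(1)\Big)F\ell+o(1)\frac D\tau,\qquad r^{-2}\tr S\le CF\ell+o(1)\frac D\tau .
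\]
\end{lemma}

\begin{proof}
By \eqref{eq:bS}, we have $\gamma=\int f(v-z)K(z,\xi)\dd z$, where
\[
K(z,\xi)=\frac{2\,\xi\cdot\big(\nabla N(z)-\nabla N(z-\xi)\big)}{r^2}+\frac{(d\cdot\hat\xi)^2}{r^2},\qquad|K|\le2J .
\]
Let $\chi=\hat\xi\cdot z/|z|$. Then
\[
\nabla^2N(z)\hat\xi\cdot\hat\xi=\frac{3\chi^2-1}{4\pi|z|^3},\qquad\nabla k(z)\hat\xi\cdot\hat\xi=\frac{1-\frac32\chi^2}{\sqrt{4\pi}\,|z|^{3/2}} .
\]
For $|z|\ge2r$, Taylor's formula therefore gives $K=K_0+O(r|z|^{-4})$, with
\[
K_0=\frac{2(3\chi^2-1)+(1-\frac32\chi^2)^2}{4\pi|z|^3}.
\]
The spherical averages of $\chi^2$ and $\chi^4$ are $1/3$ and $1/5$. So the numerator has average $9/20$, and
\begin{equation}\label{eq:K0}
\int_{2r<|z|<R}K_0\dd z=\frac9{20}\log\frac R{2r}\qquad\text{for }R\ge2r.
\end{equation}

Set $R_0=\sqrt\tau/\lambda$ and $R_1=4\lambda\sqrt\tau\ge2r$. We first list the error terms.
\begin{itemize}
\item By \eqref{eq:J}, the ball $|z|<2r$ contributes $O(\|f\|_{L^\infty})$. So does the remainder $K-K_0$ over $|z|\ge2r$.
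\item For $|z|>R_1$, we have $f(v-z)\le C\lambda^\beta|z|^{-2}$. This region contributes $O(\lambda^\beta/\tau)$.
\item The annulus $\max(2r,R_0)<|z|<R_1$ contributes $O(\|f\|_{L^\infty}\log\lambda)$.
\end{itemize}
By \eqref{eq:clock}, each of these is $o(1)D/\tau$.

On the remaining set $2r<|z|<R_0$, the bounds \eqref{eq:F}, \eqref{eq:B} and \eqref{eq:close} give
\[
f(v-z)=\big(1+O(\lambda^{-1/2})\big)F(\tau,v).
\]
By \eqref{eq:K0} and $|K_0|\le C|z|^{-3}$, this set contributes $(\frac9{20}+o(1))F\log^+(R_0/2r)$. Now $\log^+(R_0/2r)=\ell+O(\log\lambda)$, and $F\log\lambda=o(1)D/\tau$. This proves the formula for $\gamma$. The same splitting, with $2J$ in place of $K$, bounds $r^{-2}\tr S$.
\end{proof}

The density $F(\tau,V_t)$ seen by the particle fluctuates. We average it by weighting $\ell$ with a power of the potential. For $\theta>0$ and two solutions $V,V'$ driven by the same noise, define
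\[
P_t=U(\tau(t),V_t)^{-\theta},\qquad Y_t=P_t\,\ell_t .
\]

\begin{proposition}\label{prop:Y}
Fix $\theta>0$ and let $q=\theta(\beta+1)$. At positive times at which $V_t,V_t'$ are distinct and lie in $\cR_t$, we have $P\asymp\lambda^{-q}$, and the drift of $Y$ equals
\begin{equation}\label{eq:drift}
P\left[\Big(\frac12+o(1)\Big)\frac D\tau+\Big(\frac23\Big(\theta-\frac{27}{40}\Big)+o(1)\Big)F\ell\right].
\end{equation}
Moreover,
\begin{equation}\label{eq:QV}
\frac1{1+Y}\,\frac{\dd\langle Y\rangle}{\dd t}\le o(1)\,P\Big(\frac D\tau+F\ell\Big).
\end{equation}
\end{proposition}

\begin{proof}
The size of $P$ follows from \eqref{eq:inR}. We have $\partial_tU=-DF$ and $\Delta U=-F$. By \eqref{eq:U} and \eqref{eq:coeff}, on $\cR_t$,
\[
(\partial_t+\cL)U=-2DF+O(\lambda^{2\beta}\rho^{-2}\log\lambda)=-(2+o(1))DF,\qquad\frac{A\nabla U\cdot\nabla U}{U^2}\le\frac{CF}\lambda .
\]
Since $U=(3+o(1))D$, the drift of $P$ is $(\frac23\theta+o(1))FP$, and $\dd\langle P\rangle\le C\lambda^{-1}FP^2\dd t$.

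Next, $\partial_t\log(\lambda^2\sqrt\tau)=(\frac12-\frac2\lambda)D/\tau$. By Lemma \ref{lem:two}, the drift of $\ell$ is
\[
\Big(\frac12+o(1)\Big)\frac D\tau-\Big(\frac9{20}+o(1)\Big)F\ell,
\]
and $\dd\langle\ell\rangle\le C(F\ell+D/\tau)\dd t$. By the Kunita-Watanabe inequality and $\ell\ge1$,
\[
|\dd\langle P,\ell\rangle|\le C\lambda^{-1/2}P\,(F\ell+D/\tau)\dd t .
\]
The product rule now gives \eqref{eq:drift}, because $\frac23\cdot\frac{27}{40}=\frac9{20}$. Finally,
\[
\frac{\dd\langle Y\rangle}{\dd t}\le CP^2\Big(F\ell+\frac D\tau\Big)+\frac C\lambda\,Y\,PF\ell .
\]
Since $P=o(1)$, this implies \eqref{eq:QV}.
\end{proof}

\section{The threshold for pathwise uniqueness}\label{sec:proof}

The existence statements in Theorem \ref{thm:main} are contained in Proposition \ref{prop:solution} and Lemma \ref{lem:one}.

\subsection{Proof of Theorem \ref{thm:main}(i)}
Since $\beta<13/27$, we can fix $\theta>27/40$ with $q=\theta(\beta+1)<1$. Let $V,V'$ be two solutions from the origin with the same noise. Let $\eta$ be the infimum of the times $t>0$ at which one of them lies outside $\cR_t$. By \eqref{eq:exit}, $\eta>0$ almost surely. Define
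\[
X_t=\frac{\one_{\{t<\eta\}}}{1+Y_t}\quad\text{if }V_t\ne V'_t,\qquad X_t=0\quad\text{if }V_t=V_t' .
\]
By Proposition \ref{prop:fournier} and Lemma \ref{lem:kernel}, the two particles are either equal at all positive times or distinct at all positive times. In the second case, before $\eta$,
\[
\dd X=-X^2\big(\dd Y-X\dd\langle Y\rangle\big).
\]
By Proposition \ref{prop:Y}, there is $t_0>0$ such that for $t\le t_0$ the drift of $X$ is at most $-cX^2\lambda^{-q}D/\tau$. At time $\eta$, the process $X$ can only jump down. Since $0\le X\le1$, Jensen's inequality shows that $m(t)=\E X_t$ satisfies
\[
m(t)\le m(s)-c\int_s^tm^2\,\lambda^{-q}\,\frac D\tau\dd t'\qquad\text{for }0<s<t\le t_0 .
\]
In particular, $m$ is non-increasing. Letting $s\to0^+$ and using \eqref{eq:clock}, we find
\[
c\,m(t)^2\int_{\lambda(t)}^\infty\lambda^{-q}\dd\lambda\le1 .
\]
The integral diverges, so $m(t)=0$. Thus $V_t=V_t'$ almost surely on $\{t<\eta\}$. Since $\eta>0$, we conclude that $V=V'$. By Lemma \ref{lem:YW}, the solution is strong. \qed

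\subsection{Proof of Theorem \ref{thm:main}(ii)}
Since $\beta>13/27$, we can fix $\theta<27/40$ with $q=\theta(\beta+1)>1$. By Proposition \ref{prop:Y}, there is $t_0>0$ such that for $t\le t_0$ the drift of $Y$ is at most $C\lambda^{-q}D/\tau$. Let $V$ be any solution from the origin, and fix $0<t\le t_0$.

\step{Step 1: Resampling the particle at an early time}
For $0<s<t$, let $\tilde V_s$ be a copy of $V_s$ that is independent of the original probability space. Continue it on $[s,T]$ by solving \eqref{eq:sde} with the noise $W$. Then $\tilde V$ and $V$ have the same law on $[s,T]$. Let
\[
E_s=\big\{V_s,\tilde V_s\in\cR_s\ \text{ and }\ |V_s-\tilde V_s|\ge\tau(s)\big\}.
\]
By Lemma \ref{lem:one}, $(V_s-\tilde V_s)/\sqrt{\tau(s)}$ converges in law to a non-degenerate Gaussian, and $\Prob(E_s)\to1$ as $s\to0^+$.

Define $Y$ using the pair $(V,\tilde V)$, and let $\eta$ be the first time $t'\ge s$ at which one of them leaves $\cR_{t'}$. On $E_s$, we have $\ell_s\le C\lambda(s)$, hence $Y_s\le C\lambda(s)^{1-q}\le C$. On this event the particles do not meet, by Lemma \ref{lem:kernel}, and $Y\ge0$ up to time $\eta$. It\^o's formula, Fatou's lemma and \eqref{eq:clock} give
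\[
\E\big[\one_{E_s}Y_{t\wedge\eta}\big]\le C+C\int_{\lambda(t)}^\infty\lambda^{-q}\dd\lambda\le C,
\]
uniformly in $s$. If $t<\eta$ and $|V_t-\tilde V_t|<\eps$, with $\eps$ small depending on $t$, then $Y_t\ge c(t)\log(1/\eps)$. Together with \eqref{eq:exit}, this yields
\begin{equation}\label{eq:separate}
\limsup_{s\to0^+}\Prob\big(|V_t-\tilde V_t|<\eps\big)\le\frac C{\lambda(t)}+\frac{C(t)}{\log(1/\eps)} .
\end{equation}

\step{Step 2: Conditioning on the noise}
Let $\mathcal W_s$ be the $\sigma$-field generated by the restriction of $W$ to $[s,T]$. Let $\mu^s$ be the conditional law of $V_t$ given $\mathcal W_s$, and let $\mu$ be its conditional law given $W$.

The variables $V_s$ and $\tilde V_s$ are independent of each other and of $\mathcal W_s$. By Proposition \ref{prop:fournier}, the conditional law of $(V_t,\tilde V_t)$ given $\mathcal W_s$ is therefore $\mu^s\otimes\mu^s$. As $s$ decreases to zero, the $\mathcal W_s$ increase and generate the $\sigma$-field of $W$ up to null sets. By martingale convergence, $\mu^s\to\mu$ weakly along a sequence $s\to0^+$, almost surely.

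Let $V'$ be the conditionally independent copy of $V$ from Lemma \ref{lem:YW}. The set $\{|v-v'|<\eps\}$ is open, so Fatou's lemma gives
\[
\Prob(V_t=V_t')\le\E\big[(\mu\otimes\mu)(|v-v'|<\eps)\big]\le\limsup_{s\to0^+}\Prob\big(|V_t-\tilde V_t|<\eps\big).
\]
Using \eqref{eq:separate} and letting $\eps\to0$, we obtain $\Prob(V_t=V_t')\le C/\lambda(t)$.

\step{Step 3: Conclusion}
By Lemma \ref{lem:kernel}, if $V$ and $V'$ meet during $[t,T]$, then almost surely $V_t=V_t'$. The probability that they meet during $[t,T]$ is thus at most $C/\lambda(t)$. These events increase as $t$ decreases, while $C/\lambda(t)\to0$. So almost surely $V_t\ne V_t'$ for all $0<t\le T$.

Finally, for each $t>0$, the expected sum of the squared atoms of the conditional law of $V_t$ given $W$ equals $\Prob(V_t=V_t')=0$. \qed

Corollary \ref{cor:threshold} follows. The solutions of \cite[Theorem 1.1]{GoldingLoher} lie in $L^1(0,T;L^\infty)$, so Proposition \ref{prop:fournier} applies to them with $s=0$. For the second statement, take $\beta=1$ in Theorem \ref{thm:main}.

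\section{Typical particles}\label{sec:typical}

In this section, $f$ is an arbitrary regular solution of mass one, and $H=\sup_t\int f\log^+f\dd v$. The key fact is that a typical trajectory integrates every $L^1$ function of $(t,v)$, although its law need not have a bounded density.

\begin{proposition}\label{prop:integrable}
Let $V$ solve \eqref{eq:sde} on $[s,T]$ for each $s>0$, and assume that $V_t$ has law $f(t)$ for $t>0$. Then for every nonnegative Borel function $\phi\in L^1((0,T)\times\R^3)$,
\[
\int_0^T\phi(t,V_t)\dd t<\infty\qquad\text{almost surely.}
\]
In particular, $\int_0^T\cM f(t,V_t)\dd t<\infty$ almost surely.
\end{proposition}

\begin{proof}
Write $\Gamma_{s,t}=\int_s^tf(t',V_{t'})\dd t'$. For $n>1$, let $G_s=\{f(s,V_s)\le n\}$. Then $\Prob(G_s^c)\le H/\log n$.

\step{Step 1: The killed particle has bounded density}
We claim that, for $0<s<t$ and every Borel function $\psi\ge0$,
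\begin{equation}\label{eq:killed}
\E\big[\one_{G_s}e^{-\Gamma_{s,t}}\psi(V_t)\big]\le n\int_{\R^3}\psi\dd v .
\end{equation}
It suffices to treat $\psi\in C_c^\infty$. Let $u(t',v)$ be the expectation of $e^{-\Gamma_{t',t}}\psi(V_t)$ for the particle started from $v$ at time $t'$. On $[s,t]$, the coefficients are bounded and locally H\"older continuous, and $A$ is locally uniformly positive. By the Feynman-Kac formula, $u\ge0$ is a classical solution of $\partial_{t'}u+\cL u-fu=0$, and it decays rapidly in $v$. Since $\nabla\cdot A=\nabla a$ and $\Delta a=-f$, this equation reads
\[
\partial_{t'}u+\nabla^2:(Au)=0 .
\]
Testing with cutoff functions gives $\int u(s)\dd v=\int\psi\dd v$. By the Markov property, the left side of \eqref{eq:killed} equals $\int_{\{f(s)\le n\}}f(s)u(s)\dd v$, and the claim follows.

\step{Step 2: The killing rate is integrable}
Apply \eqref{eq:killed} at each time $t'\in(s,t)$ with $\psi=f(t')$, and integrate in $t'$. This gives
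\[
\E\big[\one_{G_s}(1-e^{-\Gamma_{s,t}})\big]\le n(t-s).
\]
Letting $s\to0^+$, we obtain
\[
\Prob(\Gamma_{0,t}=\infty)\le\frac H{\log n}+nt .
\]
The event on the left does not depend on $t>0$, because $f$ is bounded at positive times. Sending $t\to0$ and then $n\to\infty$ shows that $\Gamma_{0,T}<\infty$ almost surely.

\step{Step 3: Removing the killing}
For $R,L>0$, Markov's inequality and \eqref{eq:killed} give
\[
\Prob\Big(\int_s^T\phi(t,V_t)\dd t>L\Big)\le\frac H{\log n}+\Prob(\Gamma_{0,T}>R)+\frac{ne^R\|\phi\|_{L^1}}L .
\]
Let $s\to0$, then $L\to\infty$, and finally $n,R\to\infty$. This proves the first claim.

The weak type inequality $|\{\cM f>y\}|\le Cy^{-1}\int_{\{f>y/2\}}f\dd v$, integrated over $y>2$, gives
\[
\int(\cM f-2)_+\dd v\le CH .
\]
The second claim follows by taking $\phi=(\cM f-2)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
\step{Step 1: Existence}
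For each $s>0$, solve \eqref{eq:sde} on $[s,T]$ from an initial value of law $f(s)$. By Proposition \ref{prop:fournier}, the joint laws of these solutions and their noises are consistent as $s$ varies. Kolmogorov's extension theorem provides a pair $(V,W)$ on $(0,T]$ to which Proposition \ref{prop:integrable} applies.

Since $\tr A+|\nabla a|\le C(1+\cM f)$, the drift and the stochastic integral in \eqref{eq:sde} converge at time zero, almost surely. Hence $V_0=\lim_{t\to0^+}V_t$ exists and \eqref{eq:sde} holds. The law of $V_0$ is $f_{in}$, because $f(t)\to f_{in}$ weakly.

\step{Step 2: Pathwise uniqueness}
Let $V,V'$ be two solutions with marginals $f$, the same $V_0$ and the same $W$. Set
\[
x_t=|V_t-V_t'|^2,\qquad g_t=1+\cM f(t,V_t)+\cM f(t,V_t').
\]
By Proposition \ref{prop:integrable}, $\int_0^Tg\dd t<\infty$ almost surely. Let $\eta$ be the first time at which $x_t=e^{-2}$ or $\int_0^tg=L$. By \eqref{eq:maximal}, before $\eta$ the drift of $x$ is at most $Cg\,x\log(1/x)$. For small $\delta>0$, the function
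\[
\Psi_\delta(x)=\log\log\frac1\delta-\log\log\frac1{x+\delta}
\]
is smooth, increasing and concave on $[0,e^{-2}]$. It vanishes at zero and satisfies $x\log(1/x)\Psi_\delta'(x)\le1$. It\^o's formula and Fatou's lemma yield
\[
\E\,\Psi_\delta(x_{t\wedge\eta})\le CL .
\]
For each $x>0$, we have $\Psi_\delta(x)\to\infty$ as $\delta\to0$. Therefore $x=0$ up to time $\eta$, and in particular $x$ does not reach $e^{-2}$ by then. Letting $L\to\infty$ gives $V=V'$.

The copy $V'$ in Lemma \ref{lem:YW} has the same marginals as $V$. By what we have just shown, it equals $V$, so the solution from Step 1 is strong.
\end{proof}

\end{document}
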